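\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title[A short proof of exponential convergence for FA1f]{A short proof of exponential convergence for the Fredrickson-Andersen one spin facilitated model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mountford and Valle showed that, on graphs satisfying a subexponential growth condition and at densities close to one, the Fredrickson-Andersen one spin facilitated model started from a single particle converges exponentially fast to equilibrium. We give a short proof of their theorem. The probability of a discrepancy between two coupled processes, weighted by the distance from a second site to the nearest particle, is halved in a fixed amount of time. No comparison with percolation or with the contact process is needed.
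\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $G=(V,E)$ be an infinite connected graph whose degrees are at most $\kappa$. Write $d$ for the graph distance, $x\sim y$ when $d(x,y)=1$, and $B(x,r)=\{y: d(x,y)\le r\}$. The state space $\Omega$ consists of the configurations in $\{0,1\}^V$ that are not identically zero. A site $x$ is \emph{occupied} in $\eta$, or carries a particle, if $\eta(x)=1$, and is \emph{empty} otherwise. It is \emph{facilitated} if it has an occupied neighbor. Given $q\in(0,1)$ and $p=1-q$, the Fredrickson-Andersen one spin facilitated model (FA1f) is the spin system $(\eta_t)_{t\ge0}$ whose generator acts on local functions by
$$
\cL f(\eta)=\sum_{x\ \mathrm{facilitated\ in}\ \eta}\big[q(1-\eta(x))+p\,\eta(x)\big]\big[f(\eta^x)-f(\eta)\big],
$$
where $\eta^x$ is $\eta$ flipped at $x$. In words, facilitated sites are resampled at rate one from the Bernoulli law of parameter $q$, and the other sites do not change. The process is not attractive. The Bernoulli product measure $\nu_q$ is reversible for it, because being facilitated does not depend on the spin of the site itself.

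Blondel, Cancrini, Martinelli, Roberto and Toninelli \cite{bcmrt} proved convergence to $\nu_q$ for $q>1/2$ on graphs of polynomial growth, from initial laws with particles near every site. Their rate is exponential for linear growth and stretched exponential otherwise. Mountford and Valle \cite{mv} obtained an exponential rate for $q$ close to one, starting from the configuration $\delta_y$ whose only particle is at $y$. They assume that, for some $\vartheta,\tilde\vartheta>0$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:mvgrowth}
|B(x,r)|\le \vartheta\, e^{\tilde\vartheta\, r^{1-\varepsilon}}\qquad\text{for all } x\in V,\ r\ge0 .
\end{equation}
Their proof uses comparisons with discrete time contact processes, contour estimates, and a count of renormalized dual paths through Vitali coverings. The renormalization was extended to other kinetically constrained models on lattices, with product initial laws, by Mar\^ech\'e \cite{m} and by Hartarsky and Toninelli \cite{ht}. For the open problem of convergence at all values of $q$ see \cite{mst}, and for the model with added noise see \cite{gm}.

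Our purpose is to give an elementary proof of the theorem of \cite{mv}. The proof needs only the weaker growth condition that, for some $\beta\ge1$,
\begin{equation}\label{eq:growth}
|B(x,r)|\le \beta\, e^{r/(30\kappa)}\qquad\text{for all } x\in V,\ r\ge0 .
\end{equation}
We fix once and for all
\begin{equation}\label{eq:constants}
K=\lceil 20\log(32\beta)\rceil,\qquad q_0=1-\frac{e^{-K/2}}{6},\qquad c=\frac{\log 2}{25\kappa K},
\end{equation}
and denote the distance from a site $z$ to the nearest particle of $\eta$ by
$$
\rho_z(\eta)=\min\{d(z,w):\eta(w)=1\}.
$$

\begin{theorem}\label{thm:main}
Suppose that $G$ satisfies \eqref{eq:growth} and that $q_0\le q<1$. Let $\Gamma\subset\Omega$ be determined by the spins in a finite set $\Lambda\subset V$. Then, for every initial configuration $\sigma\in\Omega$ and every $t\ge0$,
$$
\big|\PP^{\sigma}(\eta_t\in\Gamma)-\nu_q(\Gamma)\big|\le 12\,e^{-ct}\sum_{x\in\Lambda}4^{\rho_x(\sigma)} .
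$$
In particular, for $\sigma=\delta_y$ the bound is $Ce^{-ct}$ with $C=12\sum_{x\in\Lambda}4^{d(x,y)}$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{mv}. Under \eqref{eq:mvgrowth}, the degrees are at most $\kappa=\lceil\vartheta e^{\tilde\vartheta}\rceil$, and \eqref{eq:growth} holds with
$$
\beta=\sup_{r\ge0}\ \vartheta\exp\Big\{\tilde\vartheta r^{1-\varepsilon}-\frac{r}{30\kappa}\Big\}<\infty .
$$
Thus $q_0$ and $c$ depend only on $\vartheta$, $\tilde\vartheta$ and $\varepsilon$. Condition \eqref{eq:growth} also admits every graph of uniformly subexponential growth, and some graphs of exponential growth, such as the $3$-regular tree with each edge replaced by a path of length $100$. Like \eqref{eq:mvgrowth}, it excludes the regular trees of degree at least three.
\end{remark}

\begin{remark}
As in \cite{mv}, one may start from any law $\nu$ such that $\nu(\rho_z\ge r)\le Me^{-mr}$ for some $z\in V$, some $M,m>0$ and all $r$. Indeed, the left side in Theorem \ref{thm:main} is at most one, so the bound remains true when raised to a power $\alpha\in(0,1]$. If $4^\alpha<e^m$, the new bound is $\nu$-integrable, since $\rho_x\le\rho_z+d(x,z)$. This gives exponential convergence at rate $\alpha c$.
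\end{remark}

The proof is by coupling, through the Harris graphical construction (see \cite{l}). Each site carries an independent rate one Poisson process of \emph{decision times}, and each decision time carries an independent Bernoulli mark of parameter $q$. At a decision time the site adopts the mark if it is facilitated, and keeps its spin if it is not. These times and marks form the \emph{Harris scheme}. Almost surely no two sites share a decision time. All our processes are right continuous and are driven by the same scheme. We say that two of them have a \emph{discrepancy} at $x$ at time $t$ if their spins at $x$ differ at that time.

Let $\eta$ start from $\sigma$, and let $\tilde\eta$ start from a sample of $\nu_q$ independent of the scheme. Since $\tilde\eta_t$ has law $\nu_q$ for every $t$, Theorem \ref{thm:main} is obtained by summing the next estimate over $x\in\Lambda$.

\begin{proposition}\label{prop:main}
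Under the hypotheses of Theorem \ref{thm:main}, for all $x\in V$ and $t\ge0$,
$$
\PP\big(\eta_t(x)\ne\tilde\eta_t(x)\big)\le 12\cdot 4^{\rho_x(\sigma)}\,e^{-ct}.
$$
\end{proposition}

Here is the idea. A discrepancy at $x$ at time $s+K$ requires two things. First, there was a discrepancy at time $s$ at some site $w$, typically within distance of order $K$ from $x$. Second, $x$ is empty at time $s+K$ in one of the two processes. The second event has conditional probability exponentially small in $K$, up to a factor that depends on the distance from $x$ to the particles at time $s$. The growth condition makes this gain larger than the number of choices for $w$. We are then left with a discrepancy at $w$ and a weight at a different site $x$. Moving the weight to $w$ would cost too much, so we leave it where it is and take a supremum over both sites. The resulting quantity, \eqref{eq:h} below, satisfies a closed linear inequality.

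Several ingredients come from earlier work. Lemma \ref{lem:drift} is a variant of Proposition 4.1 in \cite{bcmrt}, and plays the role of the navigated paths of \cite{mv}. Lemma \ref{lem:speed} is the standard finite speed of propagation. The coupling, the backward tracing of discrepancies, the warm-up period and the use of long time steps to exploit slow growth all appear in \cite{mv}. Weighting a coupling distance by the square root of a Lyapunov function is a device from the weak Harris theorem of Hairer, Mattingly and Scheutzow \cite{hms}, and testing contraction over one long time step is in the spirit of \cite{ms}. What we add is the two-site estimate of Proposition \ref{prop:contraction}, which replaces the percolation arguments. Apart from the construction of the process and the invariance of $\nu_q$, everything we use is proved below.

\section{Proof of Proposition \ref{prop:main}}

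There are three stages. The first controls the distance to the nearest particle, and the second the speed at which discrepancies travel. The third combines them into a contraction. We then apply the contraction after a warm-up period. Throughout, $q\ge q_0$, so that $6p\le e^{-K/2}$ and in particular $p\le1/15$.

\subsection{First Stage.}
The nearest particle drifts towards any given site.

\begin{lemma}\label{lem:drift}
For all $\sigma\in\Omega$, $z\in V$ and $t\ge0$,
$$
\EE^\sigma\big[4^{\rho_z(\eta_t)}-1\big]\le e^{-t/2}\,4^{\rho_z(\sigma)}+6p .
$$
\end{lemma}

\begin{proof}
Put $f=4^{\rho_z}-1$ and consider a configuration with $\rho_z=r$. The value of $\rho_z$ can increase only if there is a unique nearest particle and it is removed. This happens at rate at most $p$. It requires that particle to have an occupied neighbor, so the new value is at most $r+1$. If $r\ge1$, a nearest particle has a neighbor at distance $r-1$ from $z$. This neighbor is empty and facilitated, so it is filled at rate $q$. Therefore
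\begin{equation}\label{eq:drift}
\cL f\le 4^r\Big(3p-\frac{3q}{4}\,\one_{\{r\ge1\}}\Big)\le-\frac f2+3p ,
\end{equation}
where we used that $3p-3q/4\le-1/2$ for $p\le1/15$.

As $f$ is not local, we integrate \eqref{eq:drift} up to a stopping time. For $m>\rho_z(\sigma)$ let $\tau_m=\inf\{u:\rho_z(\eta_u)\ge m\}$. The function $f_m=f\wedge(4^m-1)$ is local, and on $\{\rho_z<m\}$ we have $f_m=f$ and $\cL f_m=\cL f$. By Dynkin's formula,
$$
\EE^\sigma\big[e^{(t\wedge\tau_m)/2}f_m(\eta_{t\wedge\tau_m})\big]\le f(\sigma)+6p\,e^{t/2}.
$$
The left side is at least
$$
(4^m-1)\,\PP^\sigma(\tau_m\le t)+e^{t/2}\,\EE^\sigma\big[f(\eta_t)\one_{\{\tau_m>t\}}\big].
$$
Hence $\PP^\sigma(\tau_m\le t)\to0$ as $m\to\infty$, and the lemma follows by monotone convergence.
\end{proof}

\subsection{Second Stage.}
A \emph{dual path} of length $m\ge0$ from $x$ in $(s,t]$ consists of sites $x=x_0\sim x_1\sim\dots\sim x_m$ and times $t\ge t_1>\dots>t_m>s$ such that $t_i$ is a decision time of $x_{i-1}$ for $1\le i\le m$. Let $A_{s,t}(x)$ be the set of endpoints $x_m$ of all such paths. It contains $x$ and depends only on the scheme in $(s,t]$.

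\begin{lemma}\label{lem:speed}
Let $x\in V$ and $0\le s<t$.
\begin{itemize}
\item[(i)] For every integer $m\ge6\kappa(t-s)$, the probability that $A_{s,t}(x)$ contains a site at distance at least $m$ from $x$ is at most $2^{-m}$.
\item[(ii)] Almost surely, if two processes driven by the scheme during $(s,t]$ have a discrepancy at $x$ at time $t$, then they have a discrepancy at some site of $A_{s,t}(x)$ at time $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The event in (i) requires a dual path of length $m$. There are at most $\kappa^m$ choices for its sites, and for each choice the expected number of admissible sequences of times is $(t-s)^m/m!$. So a dual path of length $m$ exists with probability at most
$$
\frac{(\kappa(t-s))^m}{m!}\le\Big(\frac{e\kappa(t-s)}{m}\Big)^m\le2^{-m}.
$$
This proves (i), and shows that the lengths of the dual paths are almost surely bounded.

For (ii), we are done if the discrepancy at $x$ is present throughout $[s,t]$. Otherwise let $t_1\in(s,t]$ be the last time at which it was created. Then $t_1$ is a decision time of $x$ at which $x$ is facilitated in exactly one of the two processes. Hence some $x_1\sim x$ has a discrepancy at time $t_1$. Repeating the argument from $(x_1,t_1)$ builds a dual path step by step. The procedure must stop, and it stops at a site with a discrepancy at time $s$.
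\end{proof}

Let $\pi(x,w)=\PP(w\in A_{0,K}(x))$. We bound $\pi(x,w)$ by one for $w\in B(x,6\kappa K)$, and by $2^{-d(x,w)}$ for the other sites. Using \eqref{eq:growth} and $e^{1/30}/\sqrt2<3/4$, we get for every $x$
\begin{equation}\label{eq:volume}
\sum_{w\in V}\pi(x,w)^{1/2}\le\beta e^{K/5}+\sum_{r\ge1}\beta e^{r/30}\,2^{-r/2}\le4\beta e^{K/5}.
\end{equation}
The growth condition will enter only through this inequality.

\subsection{Third Stage.}
Let $\zeta$ and $\tilde\zeta$ be two FA1f processes driven by the scheme, whose initial pair has any law on $\Omega^2$ and is independent of the scheme. Define
$$
D_t(x)=\one_{\{\zeta_t(x)\ne\tilde\zeta_t(x)\}},\qquad W_t(z)=2^{\max\{\rho_z(\zeta_t),\,\rho_z(\tilde\zeta_t)\}},
$$
and
\begin{equation}\label{eq:h}
h(t)=\sup_{x,z\in V}\EE\big[D_t(x)\,W_t(z)\big].
\end{equation}

\begin{proposition}\label{prop:contraction}
We have $h(s+K)\le h(s)/2$ for every $s\ge0$. Consequently, for all $x\in V$ and all integers $n\ge0$,
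\begin{equation}\label{eq:iterate}
\PP\big(\zeta_{nK}(x)\ne\tilde\zeta_{nK}(x)\big)\le2^{-n}\sup_{z\in V}\EE\big[W_0(z)\big].
\end{equation}
\end{proposition}

\begin{proof}
Put $t=s+K$, and let $\cF_s$ be generated by the initial pair and the scheme up to time $s$. Apply Lemma \ref{lem:drift} to each of the two processes and add the results. Since $6p\le e^{-K/2}$ and $W_s\ge1$, we obtain for every site $z$
\begin{equation}\label{eq:W}
\EE\big[W_t(z)^2-1\,\big|\,\cF_s\big]\le2\big(e^{-K/2}W_s(z)^2+6p\big)\le4e^{-K/2}\,W_s(z)^2 .
\end{equation}

Fix $x,z\in V$ and let $Y=D_t(x)W_t(z)$. If $D_t(x)=1$, then $x$ is empty in one of the processes, so $W_t(x)\ge2$. Thus in all cases
$$
Y^2=D_t(x)+D_t(x)\big(W_t(z)^2-1\big)\le\big(W_t(x)^2-1\big)+\big(W_t(z)^2-1\big),
$$
and \eqref{eq:W} gives
$$
\EE\big[Y^2\,\big|\,\cF_s\big]^{1/2}\le2e^{-K/4}\big(W_s(x)+W_s(z)\big).
$$

By Lemma \ref{lem:speed}(ii),
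$$
Y\le\sum_{w\in V}D_s(w)\,\one_{\{w\in A_{s,t}(x)\}}\,Y .
$$
The variable $D_s(w)$ is $\cF_s$-measurable, while the event $\{w\in A_{s,t}(x)\}$ is independent of $\cF_s$ and has probability $\pi(x,w)$. The Cauchy-Schwarz inequality, applied conditionally on $\cF_s$, now yields
\begin{align*}
\EE[Y]&\le\sum_{w\in V}\pi(x,w)^{1/2}\ \EE\Big[D_s(w)\,\EE\big[Y^2\,\big|\,\cF_s\big]^{1/2}\Big]\\
&\le2e^{-K/4}\sum_{w\in V}\pi(x,w)^{1/2}\ \EE\big[D_s(w)W_s(x)+D_s(w)W_s(z)\big]\\
&\le 2e^{-K/4}\cdot4\beta e^{K/5}\cdot 2h(s),
\end{align*}
where the last line uses \eqref{eq:volume} and the definition of $h$. The factor in front of $h(s)$ is $16\beta e^{-K/20}$, which is at most $1/2$ by the choice of $K$. Taking the supremum over $x$ and $z$ proves the first claim. The second follows by iteration, because $W\ge1$ and $D\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}.}
The supremum in \eqref{eq:iterate} is infinite for a process started from $\delta_y$. We therefore wait until particles have spread over a large ball around $x$, and then fill all sites outside that ball. Set
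$$
n=\Big\lfloor\frac{t}{25\kappa K}\Big\rfloor,\qquad s=t-nK,\qquad R=6\kappa Kn ,
$$
so that $s\ge4R$. We may assume $n\ge1$, since otherwise the asserted bound exceeds one. Let $\zeta_s$ be equal to $\eta_s$ on $B(x,R)$ and to $1$ elsewhere, and let $(\zeta_u)_{u\ge s}$ evolve according to the scheme. As $R=6\kappa(t-s)$, Lemma \ref{lem:speed} gives
\begin{equation}\label{eq:fill}
\PP\big(\eta_t(x)\ne\zeta_t(x)\big)\le2^{-R}\le2^{-n}.
\end{equation}

We next bound the weights at time $s$. If $z\notin B(x,R)$, then $\rho_z(\zeta_s)=0$. If $z\in B(x,R)$, then $\rho_z(\zeta_s)\le\rho_z(\eta_s)$ and $\rho_z(\sigma)\le R+\rho_x(\sigma)$. By Lemma \ref{lem:drift}, in both cases
$$
\EE\big[2^{\rho_z(\zeta_s)}\big]\le1+6p+e^{-2R}\,4^{R+\rho_x(\sigma)}\le2+4^{\rho_x(\sigma)} .
$$
Since $G$ is infinite and connected, $B(z,r-1)$ has at least $r$ sites for $r\ge1$. Hence $\nu_q(\rho_z\ge r)\le p^r$, and
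$$
\EE\big[2^{\rho_z(\tilde\eta_s)}\big]\le\sum_{r\ge0}(2p)^r\le2 .
$$

The pair $(\zeta_s,\tilde\eta_s)$ is independent of the scheme after time $s$. We can thus apply \eqref{eq:iterate} to $\zeta$ and $\tilde\eta$, with $s$ as the origin of time, to get
$$
\PP\big(\zeta_t(x)\ne\tilde\eta_t(x)\big)\le2^{-n}\big(4+4^{\rho_x(\sigma)}\big).
$$
Adding \eqref{eq:fill} and using $2^{-n}\le2e^{-ct}$, we conclude that
$$
\PP\big(\eta_t(x)\ne\tilde\eta_t(x)\big)\le2^{-n}\big(5+4^{\rho_x(\sigma)}\big)\le12\cdot4^{\rho_x(\sigma)}e^{-ct}.
$$
This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}. \qed

\end{document}
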